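\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\osp}{\mathfrak{osp}(1|2)}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\CK}{\mathbf{CK}}
\newcommand{\F}{\mathbb{F}}

\title[Bannai--Ito relations from the parallelogram law]
{The higher rank Bannai--Ito relations\\ from the parallelogram law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Bie, Genest and Vinet proved that the symmetries $\Gamma_A$ of the
$\mathbb{Z}_2^n$ Dirac--Dunkl operator satisfy the higher rank Bannai--Ito
relations. We show that these relations are the image of the parallelogram law
under one linear map. The proof treats all pairs of subsets at once. It uses no
induction and no rank-one case, and it never expands a product of two
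symmetries. The same map evaluates both Casimir operators. We also give a short
proof, without ladder operators, of the irreducibility theorem for Dunkl
monogenics.
\end{abstract}

\maketitle

\section{The theorem, earlier proofs, and what is new}

Let $\F$ be $\mathbb{R}$ or $\mathbb{C}$, and let $V$ be a module over the
Clifford algebra with generators $e_1,\dots,e_n$ and relations
$\{e_i,e_j\}=-2\delta_{ij}$. Here $\{a,b\}=ab+ba$ and $[a,b]=ab-ba$. Fix real
numbers $\mu_1,\dots,\mu_n$. On $\F[x_1,\dots,x_n]\otimes V$, let $r_i$ be the
reflection $x_i\mapsto-x_i$, and put
\[
T_i=\partial_{x_i}+\frac{\mu_i}{x_i}(1-r_i),\qquad X_i=e_ix_i,\qquad D_i=e_iT_i .
\]
For $A\subseteq[n]=\{1,\dots,n\}$ define
\[
X_A=\sum_{i\in A}X_i,\quad D_A=\sum_{i\in A}D_i,\quad r_A=\prod_{i\in A}r_i,\quad
S_A=\tfrac12\big([X_A,D_A]-1\big),\quad \Gamma_A=S_Ar_A .
\]
Write $X=X_{[n]}$ and $D=D_{[n]}$. Then $D$ is the Dirac--Dunkl operator and
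$\Gamma_{[n]}$ is the spherical Dirac--Dunkl operator. We write $A\sd B$ for the
symmetric difference. The main theorem of \cite{DGV} (Lemma~1 and Proposition~4
there, with $\mu_i>0$) is the following.

\begin{theorem}\label{main}
Each $\Gamma_A$ commutes with $X$, $D$ and $\Gamma_{[n]}$. For all
$A,B\subseteq[n]$,
\begin{equation}\label{BI}
\{\Gamma_A,\Gamma_B\}=\Gamma_{A\sd B}+2\,\Gamma_{A\cap B}\Gamma_{A\cup B}
+2\,\Gamma_{A\setminus B}\Gamma_{B\setminus A}.
\end{equation}
\end{theorem}

\subsection*{Earlier proofs}
The original proof \cite{DGV} obtains the case $|B|=2$ by a direct calculation
and then runs two inductions, each of which divides by a parameter $\mu_i$.

The shortest earlier proof that I know is that of De Bie, Genest, van de Vijver
and Vinet \cite{DGVV}. They regard $A\setminus B$, $A\cap B$ and $B\setminus A$
as three copies of $\osp$, which reduces \eqref{BI} to the rank-one case $n=3$
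of Genest, Vinet and Zhedanov \cite{GVZ}. Cramp\'e, Vinet and Zaimi \cite{CVZ}
carry out this reduction with the coproduct and the universal $R$-matrix. In
both \cite{DGVV} and \cite{CVZ} the rank-one identity, which is quartic in the
odd generators, is left to a direct calculation. Genest, Lapointe and Vinet
\cite{GLV} prove a generalization of the rank-one identity by expanding both
sides and comparing the terms of degrees four, two and zero.

\subsection*{What is new}
The proof below removes the quartic calculation, and with it the need for any
reduction to rank one. If the last $\Gamma$ in each term of \eqref{BI} is
replaced by $r$, the result is
\begin{equation}\label{lin}
\{\Gamma_A,r_B\}=r_{A\sd B}+2\,\Gamma_{A\cap B}\,r_{A\cup B}
+2\,\Gamma_{A\setminus B}\,r_{B\setminus A}.
\end{equation}
This identity is just the parallelogram law. There is a linear map $\Phi$ that
sends each $r_C$ to $\Gamma_C$ and treats the $\Gamma$'s as constants. It turns
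\eqref{lin} into \eqref{BI}.

The map $\Phi$ is not new. The formula $\Gamma_C=\Phi(r_C)$ is due to Genest,
Lapointe and Vinet \cite[Sections 3 and 4]{GLV}. Oste \cite[Section 2.3]{O}
identified $\Phi$, up to normalization, as an extremal projector. He recorded its
bimodule property and used it to study the supercentralizer of $\osp$ for general
reflection groups. Step~1 below is the standard argument, also used in
\cite{DGV}. What is new, to my knowledge, is the derivation of \eqref{BI} from
\eqref{lin}. Every fact that we use is proved here.

Section~\ref{s:proof} is the complete proof of Theorem~\ref{main}. The last two
sections are not needed for it. They give new short proofs of two further results
of \cite{DGV}: the values of the Casimir operators, and the irreducibility
theorem.

\section{Proof of Theorem \ref{main}}\label{s:proof}

We use only three facts.
\begin{enumerate}
\item[(F1)] The $r_i$ are commuting involutions. Each $r_i$ anticommutes with
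$X_i,D_i$ and commutes with $X_j,D_j$ for $j\ne i$.
\item[(F2)] For $i\neq j$, each of $X_i,D_i$ anticommutes with each of $X_j,D_j$.
\item[(F3)] $[X_i^2,D_i]=2X_i$ and $[X_i,D_i^2]=2D_i$.
\end{enumerate}
The first two are immediate from the definitions. For the third, put
$c_i=[T_i,x_i]=1+2\mu_ir_i$. Then
$[X_i^2,D_i]=e_i[T_i,x_i^2]=e_i\{c_i,x_i\}=2X_i$ and
$[X_i,D_i^2]=e_i[T_i^2,x_i]=e_i\{c_i,T_i\}=2D_i$.

\medskip\noindent\textbf{Step 1: the $\Gamma_A$ are symmetries.}
By (F2), $X_A^2=\sum_{i\in A}X_i^2$ and $D_A^2=\sum_{i\in A}D_i^2$, and
$X_i^2,D_i^2$ commute with $X_j,D_j$ for $j\neq i$. So (F3) holds with $A$ in
place of $i$, and
\[
\{S_A,X_A\}=\tfrac12[X_A^2,D_A]-X_A=0,\qquad
\{S_A,D_A\}=\tfrac12[X_A,D_A^2]-D_A=0 .
\]
Thus $S_A$ and $r_A$ both anticommute with $X_A,D_A$, and both commute with
$X_j,D_j$ for $j\notin A$. Their product $\Gamma_A$ therefore commutes with $X_C$
and $D_C$ for every $C\supseteq A$. It also commutes with $r_C$, by (F1), and
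hence with $\Gamma_C$. Taking $C=[n]$ gives the first assertion.

\medskip\noindent\textbf{Step 2: the map $\Phi$.}
For any operator $Z$, put
\[
\Phi(Z)=\tfrac14\{X,[D,Z]\}-\tfrac12Z .
\]
By (F1), $[D,r_A]=2D_Ar_A$. The operator $D_Ar_A$ anticommutes with $X_j$ for
$j\notin A$, so $\{X,D_Ar_A\}=\{X_A,D_Ar_A\}=[X_A,D_A]r_A$. This gives the first
of the identities
\begin{equation}\label{Phi}
\Phi(r_A)=\Gamma_A,\qquad \Phi(\Gamma_AZ)=\Gamma_A\Phi(Z),\qquad
\Phi(Z\Gamma_A)=\Phi(Z)\Gamma_A .
\end{equation}
The other two hold because $\Gamma_A$ commutes with $X$ and $D$.

\medskip\noindent\textbf{Step 3: the parallelogram law.}
Let $K=A\setminus B$ and $L=A\cap B$. Conjugation by $r_B$ fixes $X_K,D_K$ and
negates $X_L,D_L$. So the parallelogram law
\[
[X_K+X_L,\,D_K+D_L]+[X_K-X_L,\,D_K-D_L]=2[X_K,D_K]+2[X_L,D_L]
\]
says that
\[
S_A+r_BS_Ar_B=1+2S_L+2S_K .
\]
Multiplying on the right by
$r_Ar_B=r_{A\sd B}=r_Lr_{A\cup B}=r_Kr_{B\setminus A}$ gives \eqref{lin}.
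Applying $\Phi$ to \eqref{lin} and using \eqref{Phi} gives \eqref{BI}. \qed

\begin{remark}
The proof works for any elements satisfying (F1)--(F3) in an associative algebra
in which $2$ is invertible. In particular, it needs no condition on the $\mu_i$.
It also proves the relations for the scalar model of \cite[Section~5]{DGV}: take
$X_i=-x_ir_{i+1}\cdots r_n$ and $D_i=T_ir_{i+1}\cdots r_n$.
\end{remark}

\section{The Casimir operators}

We have $\Gamma_\emptyset=-\frac12$. Since $[X_i,D_i]=1+2\mu_ir_i$, we also have
$S_{\{i\}}=\mu_ir_i$ and $\Gamma_{\{i\}}=\mu_i$. The following identities are
Lemmas 9 and 12 of \cite{DGV}, where each needs its own quartic calculation.

\begin{corollary}
If $|A|=m$, then, with $\{i,j\}$ running over the $2$-subsets of $A$,
\begin{gather*}
\sum_{\{i,j\}}\Gamma_{\{i,j\}}^2-(m-2)\sum_{i\in A}\mu_i^2
=\Gamma_A^2-\frac{(m-1)(m-2)}{8},\\
\sum_{\{i,j\}}\Gamma_{\{i,j\}}\Gamma_{A\setminus\{i,j\}}
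-(m-2)\sum_{i\in A}\mu_i\Gamma_{A\setminus\{i\}}=\frac{m(m-3)}{4}\,\Gamma_A .
\end{gather*}
\end{corollary}

\begin{proof}
By bilinearity,
$\sum_{\{i,j\}}[X_{\{i,j\}},D_{\{i,j\}}]-(m-2)\sum_{i\in A}[X_i,D_i]=[X_A,D_A]$.
Substituting $[X_C,D_C]=2\Gamma_Cr_C+1$ gives
\[
\sum_{\{i,j\}}\Gamma_{\{i,j\}}r_{\{i,j\}}-(m-2)\sum_{i\in A}\mu_ir_i
=\Gamma_Ar_A+\frac{(m-1)(m-2)}{4}\,r_\emptyset .
\]
For the first identity, apply $\Phi$. For the second, multiply on the right by
$r_A$ and then apply $\Phi$.
\end{proof}

The idea of obtaining $\Gamma_{[n]}^2$ by applying the projector to $S_{[n]}$
appears in \cite[Section 2.3]{O}.

\section{Irreducibility without ladder operators}

In this section $n\ge2$ and all $\mu_i>-\frac12$. Let $\mathcal M_k$ be the space
of Dunkl monogenics of degree $k$, that is, of homogeneous $V$-valued polynomials
of degree $k$ killed by $D$. For $0\neq v\in V$ and
$a\in\mathbb{Z}_{\ge0}^n$, put
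\[
u_a=X_1^{a_1}\cdots X_n^{a_n}v,\qquad W(v)=\operatorname{span}\{u_a\},\qquad
M_k(v)=\mathcal M_k\cap W(v).
\]

\begin{theorem}\label{irr}
For every basis $\{v_s\}$ of $V$ we have $\mathcal M_k=\bigoplus_sM_k(v_s)$. The
summands are isomorphic irreducible modules, of dimension $\binom{n+k-2}{k}$, over
the algebra generated by the $\Gamma_A$. They are already irreducible under the
$n-1$ operators $\Gamma_{\{1,n\}},\dots,\Gamma_{\{n-1,n\}}$.
\end{theorem}

For $\mu_i>0$ and without the last sentence, this is Proposition~12 of
\cite{DGV}, subject to the small correction in Remark~\ref{corr}. The proof there
uses the Fischer decomposition, quadratic ladder operators, and a factorization
of their squares. Huang \cite{H} has analysed the case $n=3$ for a wider range of
real parameters. We instead restrict to the hyperplane $x_n=0$, where the
$\Gamma_{\{i,n\}}$ become triangular. Polynomial models in fewer variables,
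obtained from such a Cauchy--Kovalevskaia isomorphism, were used for the Racah
algebra in \cite{DIV}.

We shall use twice the following observation:
\begin{equation}\label{dist}
\text{if $c>-\tfrac12$, the numbers $(-1)^m(m+c)$, $m=0,1,2,\dots$, are distinct.}
\end{equation}
Indeed, a coincidence with $m\ne m'$ would force $m+m'+2c=0$.

\begin{proof}[Proof of Theorem \ref{irr}]
\emph{Monomials.} Put $[m]_i=m+\mu_i(1-(-1)^m)$. Then
$T_ix_i^m=[m]_ix_i^{m-1}$, with $[0]_i=0$ and $[m]_i>0$ for $m\geq1$. Let
$\delta_i$ be the $i$th unit vector and $\varepsilon=(-1)^{a_1+\dots+a_{i-1}}$.
Then
\begin{equation}\label{act}
X_iu_a=\varepsilon\,u_{a+\delta_i},\qquad
D_iu_a=-\varepsilon\,[a_i]_i\,u_{a-\delta_i},\qquad
r_iu_a=(-1)^{a_i}u_a .
\end{equation}
Since the $e_i$ are invertible, the space of $V$-valued polynomials is
$\bigoplus_sW(v_s)$. The coefficients in \eqref{act} do not depend on $v$. Hence
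$\mathcal M_k=\bigoplus_sM_k(v_s)$, and the summands are isomorphic modules. Fix
$v$ from now on.

Declare the $u_a$ orthogonal, with $\|u_a\|^2=\prod_i[1]_i[2]_i\cdots[a_i]_i$. By
\eqref{act}, $X_i^*=-D_i$ and $r_i^*=r_i$. So the commuting operators $S_A$ and
$r_A$ are self-adjoint, and so is $\Gamma_A$. If a subspace of $M_k(v)$ is
invariant under the $\Gamma_{\{i,n\}}$, the orthogonal projection onto it
therefore commutes with them. It suffices to show that every operator on $M_k(v)$
commuting with the $\Gamma_{\{i,n\}}$ is scalar.

\emph{Restriction.} Let $D'=D_{[n-1]}$ and $\rho f=f|_{x_n=0}$. Write $f\in W(v)$
as $\sum_mX_n^mf_m$, with $f_m\in W(v)$ independent of $x_n$. The equation $Df=0$
is equivalent to
\begin{equation}\label{rec}
[m+1]_n\,f_{m+1}=(-1)^mD'f_m\qquad(m\ge0).
\end{equation}
Hence $\rho$ is a bijection from $M_k(v)$ onto
$U=\operatorname{span}\{u_a: a_1+\dots+a_{n-1}=k,\ a_n=0\}$. This gives the
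dimension. For $i<n$ we have
\[
\Gamma_{\{i,n\}}=r_ir_n\big(\mu_ir_i+\mu_nr_n+\tfrac12+X_iD_n+X_nD_i\big).
\]
Now $\rho r_n=\rho$, $\rho X_n=0$, and $D_nf=-D'f$ for $f\in M_k(v)$. So $\rho$
carries $\Gamma_{\{i,n\}}$ to the operator
$G_i=r_i(\mu_ir_i+\mu_n+\frac12-X_iD')$ on $U$. By \eqref{act},
\begin{equation}\label{tri}
G_iu_a=\theta_i(a_i)\,u_a+\sum_{j\neq i,n}\pm[a_j]_j\,u_{a+\delta_i-\delta_j},
\qquad \theta_i(m)=(-1)^m\big(m+\mu_i+\mu_n+\tfrac12\big).
\end{equation}

\emph{The commutant.} Let $F_i^m\subseteq U$ be spanned by the $u_a$ with
$a_i\ge m$. By \eqref{tri} and \eqref{dist}, $F_i^m$ is the sum of the
generalized eigenspaces of $G_i$ for the values $\theta_i(m')$, $m'\ge m$. An
operator $\pi$ on $U$ that commutes with all the $G_i$ thus preserves every
$F_i^m$. For each $u_a\in U$ it then preserves
\[
F_1^{a_1}\cap\dots\cap F_{n-1}^{a_{n-1}}=\F u_a .
\]
So $\pi u_a=\pi_au_a$ for scalars $\pi_a$. By \eqref{tri}, the equation
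$\pi G_i=G_i\pi$ gives $\pi_a=\pi_{a+\delta_i-\delta_j}$ whenever $a_j>0$. These
moves connect all the exponents occurring in $U$, so $\pi$ is scalar.
\end{proof}

\subsection*{The eigenbasis}
To match Theorem~\ref{irr} with the formulation in \cite{DGV}, we recover the
basis used there. By \eqref{rec} in $\ell$ variables, each element of $W(v)$
depending only on $x_1,\dots,x_{\ell-1}$ has a unique extension to an element of
$W(v)$ that depends only on $x_1,\dots,x_\ell$ and is killed by $D_{[\ell]}$. Call
the extension map $\CK_\ell$. For $\mathbf j\in\mathbb{Z}_{\geq0}^{n-1}$ with sum
$k$, define
\[
\psi_1=v,\qquad \psi_{\ell+1}=\CK_{\ell+1}\big(X_{[\ell]}^{j_\ell}\psi_\ell\big),
\qquad \Psi_{\mathbf j}=\psi_n .
\]

\begin{corollary}
The $\Psi_{\mathbf j}$ form a basis of $M_k(v)$. With
$d_\ell=j_1+\dots+j_{\ell-1}$ and $\gamma_\ell=\sum_{i\le\ell}(\mu_i+\frac12)$,
\[
\Gamma_{[\ell]}\Psi_{\mathbf j}
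=(-1)^{d_\ell}\big(d_\ell+\gamma_\ell-\tfrac12\big)\Psi_{\mathbf j}
\qquad(1\le\ell\le n).
\]
\end{corollary}

\begin{proof}
We have $S_{[\ell]}=X_{[\ell]}D_{[\ell]}-\frac12\sum_{i\le\ell}\{X_i,D_i\}-\frac12$,
and $-\frac12\{X_i,D_i\}u_a=(a_i+\mu_i+\frac12)u_a$ by \eqref{act}. Since
$\psi_\ell$ has degree $d_\ell$ in $x_1,\dots,x_\ell$ and is killed by
$D_{[\ell]}$, it is an eigenvector of $\Gamma_{[\ell]}$ with the stated
eigenvalue. Let $p\ge\ell$. By Step~1, $\Gamma_{[\ell]}$ commutes with $X_{[p]}$
and $D_{[p+1]}$. It also commutes with restriction to $x_{p+1}=0$, and hence with
$\CK_{p+1}$. So $\Psi_{\mathbf j}$ has the same eigenvalue.

The maps $\CK_p$ are injective, and so are the $X_{[p]}$, because
$X_{[p]}^2=-(x_1^2+\dots+x_p^2)$. Thus $\Psi_{\mathbf j}\ne0$. By \eqref{dist},
different $\mathbf j$ give different lists of eigenvalues, so the
$\Psi_{\mathbf j}$ are independent. There are $\binom{n+k-2}{k}$ of them.
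\end{proof}

\begin{remark}\label{corr}
In \cite{DGV} the innermost factor of $\Psi_{\mathbf j}$ is printed as
$x_1^{j_1}v$, where we have $(e_1x_1)^{j_1}v$. If $v$ is an eigenvector of $e_1$,
the two families agree up to nonzero scalars, and Theorem~\ref{irr} gives the
printed statement. Otherwise, for $n\ge3$ and $k\ge1$, the printed family does not
span an invariant subspace, so the factor $e_1^{j_1}$ must be inserted. Indeed,
its members with $j_1=0$ lie in $M_k(v)$, so an invariant span would equal
$M_k(v)$, by irreducibility and dimension. But its members with $j_1=1$ are
nonzero elements of $W(e_1v)$, and $W(e_1v)\cap W(v)=0$.
\end{remark}

\end{document}
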